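\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Steklov eigenvalues and partitions of unity]
{Metric upper bounds for Steklov eigenvalues from a partition of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Colbois--Girouard upper bound for the Steklov
eigenvalues of a compact Riemannian manifold in terms of volumes and of the
distortion, packing and growth constants of the boundary. The original argument
rests on the Colbois--Maerten construction of separated sets of large measure.
Here the trial functions are allowed to overlap: we sum the variational
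inequality over a partition of unity built from an arbitrary net of the
boundary. A small change in the partition also makes the dependence on the
packing constant logarithmic.
\end{abstract}
\maketitle

\section{\bf Introduction}
Consider a smooth compact connected Riemannian manifold $M$ of dimension
$n+1\geq2$ whose boundary $\Sigma$ has $b\geq1$ connected components. Its
\emph{Steklov eigenvalues} $0=\sigma_0<\sigma_1\leq\sigma_2\leq\cdots$, listed
with multiplicity, are the numbers $\sigma$ for which the problem
$$\Delta u=0\ \text{ in }M,\qquad \partial_\nu u=\sigma u\ \text{ on }\Sigma$$
has a nonzero solution, $\nu$ being the outward unit normal. We fix
corresponding eigenfunctions $u_0,u_1,\dots$ whose boundary values form an
orthonormal basis of $L^2(\Sigma)$. See~\cite{CGGS} for a survey.

Curvature-free upper bounds for eigenvalues are usually obtained by cutting a
metric measure space into separated pieces, each of which carries one trial
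function. See~\cite{Ko,GNY,CM} for the Laplacian and~\cite{CEG,CGG,CG} for the
Steklov problem. The purpose of this note is to prove the main bound
of~\cite{CG} without any such decomposition.

\subsubsection*{Notations}
The geodesic distances of $M$ and $\Sigma$ are $d_M$ and $d_\Sigma$, and their
open balls are $B^M(x,r)$ and $B^\Sigma(x,r)$. The volumes of $M$ and $\Sigma$
are $|M|$ and $|\Sigma|$, and $|A|_\Sigma$ is the $n$-dimensional volume of
$A\cap\Sigma$. For a Lipschitz map $f=(f_1,\dots,f_m):M\to\R^m$ we put
$|f|^2=\sum_i f_i^2$ and $|\nabla f|^2=\sum_i|\nabla f_i|^2$.

\subsection{The bound of Colbois and Girouard}
Three constants enter the statement.
\begin{itemize}
\item The \emph{distortion} $\Lambda\geq1$ is the least number such that
$d_\Sigma(x,y)\leq\Lambda d_M(x,y)$ whenever $x,y$ lie on the same component
of $\Sigma$.
\item A \emph{packing constant} is an integer $N$ such that, for all
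$x\in\Sigma$ and $r>0$, at most $N$ balls $B^M(x',r/2)$ with $x'\in\Sigma$
suffice to cover $B^M(x,r)\cap\Sigma$.
\item A \emph{growth constant} is a number $\Gamma>1$ such that
$|B^\Sigma(x,r)|_\Sigma\leq\Gamma r^n$ for all $x\in\Sigma$ and $r>0$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1]{CG}}]\label{thm:main}
For every $k\geq1$,
\begin{equation}\label{eq:main}
\sigma_k\leq512\,b^2N^3\Gamma\Lambda^2\frac{|M|}{|\Sigma|^{\frac{n+2}{n}}}\,k^{2/n}.
\end{equation}
No smaller power of $k$ gives an inequality valid for all $M$ and all $k$.
\end{theorem}

The proof in~\cite{CG}, like that of its predecessor~\cite{CGG}, quotes a
decomposition lemma of Colbois and Maerten~\cite[Section 2]{CM}. That lemma is
proved by maximizing the measure of a union of balls and then removing such
unions inductively. It provides $2k+2$ separated sets of large measure, and
half of them are discarded to control the volume of their neighborhoods.

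Our proof takes the tent functions centered at the points of a net of $\Sigma$,
normalizes them so that their squares add up to $1$ on $\Sigma$, and uses all of
them at once. Individual Rayleigh quotients are never estimated. The only
spectral input is the variational principle
\begin{equation}\label{eq:var}
\sigma_k\int_\Sigma w^2\leq\int_M|\nabla w|^2
\qquad\text{if $w\in H^1(M)$ and $\int_\Sigma wu_j=0$ for all $j<k$.}
\end{equation}

Summing \eqref{eq:var} over a non-orthogonal family is an idea of
Kr\"oger~\cite{Kr}, who used plane waves. Harrell and Stubbe~\cite{HS} turned
it into an abstract \emph{averaged variational principle}; see
also~\cite[Section 2]{EHIS}. Lemma~\ref{lem:sum} below is an instance of this
principle, and we include its proof. Quadratic partitions of unity are familiar
from the IMS localization formula, and the overlap count for nets is standard
(compare~\cite[Lemma 2.3]{LS}). What we contribute is the observation that
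these ingredients can replace the decomposition lemma.

\begin{rem}
We refer to the arXiv version of~\cite{CG}. The computation there produces the
factors $N^{(n+4)/n}$ and $b^{(n+2)/n}$, which exceed those of~\eqref{eq:main}
when $n=1$. The argument below gives~\eqref{eq:main} as stated in every
dimension. We do not discuss the second bound of~\cite{CG}, which involves the
diameter and the injectivity radius.
\end{rem}

\subsection*{Plan of the paper}
Section~\ref{sec:partition} contains two lemmas on partitions of unity.
Inequality~\eqref{eq:main} is deduced from them at the start of
Section~\ref{sec:bounds}, and the exponent is shown to be optimal in
Section~\ref{sec:optimal}. Section~\ref{sec:log}, which is not needed for
Theorem~\ref{thm:main}, improves the factor $N^3$ to $8(\log_2N)^2$.

\section{\bf Partitions of unity and an upper bound for $\sigma_k$}\label{sec:partition}

\begin{lemma}\label{lem:sum}
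Let $\psi:M\to\R^m$ be a Lipschitz map with $|\psi|=1$ on $\Sigma$, and suppose
that $|\{\psi_i\neq0\}|_\Sigma\leq V$ for each $i$. Then, for every $k\geq1$,
$$\sigma_k\bigl(|\Sigma|-kV\bigr)\leq\int_M|\nabla\psi|^2.$$
\end{lemma}

\begin{proof}
Put $c_{ij}=\int_\Sigma\psi_iu_j$. By Green's formula,
$\int_M\langle\nabla\psi_i,\nabla u_j\rangle=\sigma_jc_{ij}$, so
that~\eqref{eq:var} for $w=\psi_i-\sum_{j<k}c_{ij}u_j$ reads
\begin{equation}\label{eq:one}
\sigma_k\Bigl(\int_\Sigma\psi_i^2-\sum_{j<k}c_{ij}^2\Bigr)
\leq\int_M|\nabla\psi_i|^2-\sum_{j<k}\sigma_jc_{ij}^2
\leq\int_M|\nabla\psi_i|^2.
\end{equation}
The Cauchy--Schwarz inequality on $\{\psi_i\neq0\}\cap\Sigma$ gives
$c_{ij}^2\leq V\int_\Sigma\psi_i^2u_j^2$. As $\sum_i\psi_i^2=1$ on $\Sigma$, it
follows that $\sum_ic_{ij}^2\leq V$ for each of the $k$ indices
$j=0,\dots,k-1$. Now sum~\eqref{eq:one} over $i$.
\end{proof}

\begin{lemma}\label{lem:net}
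For every $r>0$ there is a Lipschitz map $\psi:M\to\R^m$, for some $m$, such
that $|\psi|=1$ on $\Sigma$, each $\psi_i$ vanishes outside a ball
$B^M(x_i,2r)$, and $|\nabla\psi|^2\leq N^3/r^2$ almost everywhere.
\end{lemma}

\begin{proof}
Take a maximal set $\{x_1,\dots,x_m\}\subset\Sigma$ with $d_M(x_i,x_l)\geq r$
for $i\neq l$, and define
$$f_i=\max\Bigl\{2-\frac{d_M(x_i,\cdot)}{r},\,0\Bigr\},\qquad
\psi=\frac{f}{\max\{1,|f|\}}.$$
By maximality the balls $B^M(x_i,r)$ cover $\Sigma$. Hence $|f|\geq1$ and
$|\psi|=1$ on $\Sigma$.

At any point of $M$, at most $N^3$ of the $f_i$ are nonzero. Indeed, the
corresponding centers $x_i$ lie in the ball of radius $4r$ around one of them.
The part of $\Sigma$ in this ball is covered by $N^3$ open balls of radius
$r/2$, and each of these contains at most one center. Since
$|\nabla f_i|\leq1/r$, and $\nabla f_i=0$ almost everywhere on $\{f_i=0\}$, we
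obtain $|\nabla f|^2\leq N^3/r^2$ almost everywhere. Finally, $\psi$ is $f$
followed by the nearest-point projection of $\R^m$ onto its closed unit ball.
This projection is $1$-Lipschitz, so $|\nabla\psi|\leq|\nabla f|$.
\end{proof}

\section{\bf The upper bound in terms of metric invariants}\label{sec:bounds}

The two lemmas yield a slightly stronger form of~\eqref{eq:main}.

\begin{theorem}\label{thm:general}
For every $k\geq1$,
\begin{equation}\label{eq:general}
\sigma_k\leq32\,(2b\Gamma)^{2/n}N^3\Lambda^2
\frac{|M|}{|\Sigma|^{\frac{n+2}{n}}}\,k^{2/n}.
\end{equation}
\end{theorem}

\begin{proof}
Two points of $B^M(x_i,2r)$ on the same boundary component are at intrinsic
distance less than $4\Lambda r$. Thus $B^M(x_i,2r)\cap\Sigma$ is contained in
$b$ intrinsic balls of radius $4\Lambda r$, and the map of Lemma~\ref{lem:net}
satisfies the hypothesis of Lemma~\ref{lem:sum} with
$V=b\Gamma(4\Lambda r)^n$. Choose $r$ so that $kV=|\Sigma|/2$. Then
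$$\sigma_k\frac{|\Sigma|}{2}\leq\frac{N^3|M|}{r^2}
=16N^3\Lambda^2|M|\Bigl(\frac{2b\Gamma k}{|\Sigma|}\Bigr)^{2/n}.\qedhere$$
\end{proof}

\begin{proof}[Proof of inequality~\eqref{eq:main}]
If $n\geq2$, then $32(2b\Gamma)^{2/n}\leq64b\Gamma\leq512b^2\Gamma$. If $n=1$,
intrinsic balls of radius $r$ have length at most $2r$, so~\eqref{eq:general}
may be used with the growth constant $2$, and
$32(4b)^2=512b^2\leq512b^2\Gamma$.
\end{proof}

\begin{rem}
The version of~\eqref{eq:main} for a single boundary component $S$, stated
in~\cite[Section 3]{CG}, follows in the same way. Take the net in $S$, so that
$|\psi|=1$ on $S$. In the proof of Lemma~\ref{lem:sum}, let $e_1,\dots,e_l$
with $l\leq k$ be an $L^2(S)$-orthonormal basis of the span of
$u_0|_S,\dots,u_{k-1}|_S$. Then
$$\int_\Sigma w^2\geq\int_Sw^2\geq
\int_S\psi_i^2-\sum_{j=1}^l\Bigl(\int_S\psi_ie_j\Bigr)^2,$$
and the rest of the argument is unchanged. This gives~\eqref{eq:general} and
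\eqref{eq:main} with $b=1$, with $|S|$ in place of $|\Sigma|$, and with the
constants $N,\Gamma,\Lambda$ of $S$.
\end{rem}

\subsection{Optimality of the exponent}\label{sec:optimal}
As in~\cite{CG}, thin cylinders show that the exponent cannot be lowered. Let
$T=\R^n/\Z^n$ be the flat torus, with Laplace eigenvalues
$0=\lambda_0<\lambda_1\leq\cdots$ and orthonormal eigenfunctions $\varphi_j$.
For $M_L=[-L,L]\times T$ we have $|M_L|=2L$, $|\Sigma|=2$, $b=2$ and
$\Lambda=1$. Any growth constant of $T$ is one for $\Sigma$. Moreover
$B^M((\pm L,x),r)\cap\Sigma\subset\{-L,L\}\times B^T(x,r)$, so twice a packing
constant of $T$ is a packing constant for every $L$.

The functions $\cosh(\sqrt{\lambda_j}\,t)\varphi_j$ and
$\sinh(\sqrt{\lambda_j}\,t)\varphi_j$, the latter replaced by $t\varphi_0$ when
$j=0$, form a complete system of Steklov eigenfunctions. The first family has
eigenvalues $\sqrt{\lambda_j}\tanh(\sqrt{\lambda_j}L)$. The eigenvalues of the
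second are $1/L$ and $\sqrt{\lambda_j}\coth(\sqrt{\lambda_j}L)\geq1/L$.
Therefore $\sigma_k(M_L)/L\to\lambda_k$ as $L\to0$, for each fixed $k$.

Suppose that~\eqref{eq:main} held with $k^\alpha$ in place of $k^{2/n}$, even
with another constant depending on $n,b,N,\Gamma,\Lambda$. Then
$\sigma_k(M_L)\leq CLk^\alpha$ with $C$ independent of $k$ and $L$, and hence
$\lambda_k\leq Ck^\alpha$. The eigenvalues of $T$ are the numbers
$4\pi^2|\xi|^2$ with $\xi\in\Z^n$, and counting lattice points in a cube gives
$k+1\leq(1+\sqrt{\lambda_k}/\pi)^n$. Letting $k\to\infty$ forces
$\alpha\geq2/n$. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Dependence on the packing constant}\label{sec:log}
One can do better by raising the tent functions to a power before normalizing.
This device comes from Lipschitz extension theory, where it is due to Johnson,
Lindenstrauss and Schechtman~\cite{JLS}; see also~\cite{Ba}. For doubling
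measures, logarithms of the doubling constant enter the eigenvalue estimates of
Lee and Makarychev~\cite{LM} through random partitions.

\begin{prop}
Lemma~\ref{lem:net}, and hence Theorem~\ref{thm:general}, remain true with
$8(\log_2N)^2$ in place of $N^3$.
\end{prop}

\begin{proof}
We have $N\geq2$, for otherwise $\Sigma$ would fit in arbitrarily small balls.
Let $p=\log_2N\geq1$. With the $f_i$ of Lemma~\ref{lem:net}, set
$g=(f_1^p,\dots,f_m^p)$ and $\psi=g/\max\{1,|g|\}$. The supports are unchanged,
and again $|\psi|=1$ on $\Sigma$. H\"older's inequality for a sum of at most
$N^3$ terms gives, almost everywhere,
$$|\nabla g|^2\leq\frac{p^2}{r^2}\sum_{i\,:\,f_i>0}f_i^{2p-2}
\leq\frac{p^2N^{3/p}}{r^2}\,|g|^{2-2/p}
\leq\frac{8p^2}{r^2}\max\{1,|g|\}^2.$$
We always have $|\nabla\psi|\leq|\nabla g|$, and on the open set $\{|g|>1\}$,
where $\psi=g/|g|$, we have $|\nabla\psi|\leq|\nabla g|/|g|$. Hence
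$|\nabla\psi|^2\leq8p^2/r^2$ almost everywhere.
\end{proof}

\end{document}
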